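# Rigorous bounds on the tricritical temperature of the triangular Blume-Capel ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine by proof the order of the phase transition of the triangular Blume-Capel ferromagnet on two explicit parts of its phase boundary. For every $T\le 5/6$ the transition is of first order, with jumps in the magnetization, the bond energy and the density of vacancies. This range is about 85% of the first-order temperature range found numerically. For every $T\ge 7/4$ there is no latent heat and the susceptibility diverges at the transition. Hence every tricritical temperature lies in $[5/6,\,7/4]$. The second-order result rests on a Lee-Yang type theorem that passes the single-site threshold $\Delta/T=\ln 4$. On the square lattice it extends the proved range of continuity of the magnetization from $\Delta/T\le\ln4$ to $\Delta/T\le\ln 6$.

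## 1 Introduction

The Blume-Capel model [1] is the simplest ferromagnet in which a transition is expected to change its order along the phase boundary. Its Hamiltonian, with $J=k_B=1$, is

$$H=-\sum_{\langle ij\rangle}s_is_j+\Delta\sum_i s_i^2,\qquad s_i\in\{-1,0,1\}.\tag{1}$$

We write $\beta=1/T$, $D=\Delta/T$, $y=e^{-D}$ and $n_i=s_i^2$. The coordination number is $z$. The accepted picture is a second-order line at high temperature that meets a first-order line at a tricritical point $(\Delta_t,T_t)$.

Only parts of this picture have been proved. Pirogov-Sinai theory gives a first-order transition below an unspecified low temperature [2]. Gunaratnam, Krachun and Panagiotis [3] proved that the magnetization is continuous for $D\le\ln4$ on $\mathbb Z^2$, and for $D\le\ln 2$ on $\mathbb Z^d$ with $d\geq3$. The value $\ln 4$ is a single-site threshold: it is the mean-field tricritical value, and also the limit of the GHS inequality on general graphs [4]. Recently, Kozitsky and Holovatch [5] showed that the interaction can induce the Lee-Yang property, in the range $e^D\le2\sqrt{\cosh\beta}$.

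For the triangular lattice ($z=6$), the early approximations [6] were followed by the Wang-Landau study of Fytas [7]. That study found both regimes and estimated $(\Delta_t,T_t)=(2.925(8),1.025(10))$. Mataragkas, Vasilopoulos, Fytas and Kim refined this by Monte Carlo [8] and then by transfer matrices [9], reaching $(2.938568(1),0.9847240(2))$. All three studies infer the order of the transition by extrapolation from finite sizes.

Here we establish the order of the transition in the infinite system and obtain

$$5/6\le T_t\le 7/4 .\tag{2}$$

This interval is much wider than the numerical error bars, but it involves no extrapolation. To our knowledge it is the first explicit rigorous two-sided bound on the tricritical temperature of the model on a finite-dimensional lattice. Section 2 develops the tools. Section 3 treats the two regimes and the phase diagram, and Section 4 summarizes what is proved and what remains open.

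## 2 Outline of the Analytical Approach

Let $\Lambda_L=\{i:|i|\le L\}$, where $|i|$ is the graph distance from the origin. We use the following standard consequences of the Griffiths (GKS) and FKG inequalities [2,10].

- The infinite-volume states $\mu^\pm$ and $\mu^0$, with $\pm$ and free boundary conditions, exist and do not depend on the sequence of boxes. They are positively associated and have the symmetries of the lattice.
- The state $\mu^+$ is tail trivial and dominates every Gibbs state. The Gibbs state is unique exactly when $m:=\langle s_0\rangle^+=0$.
- Correlations in $\mu^+$ and $\mu^0$ increase with $\beta$ and with $-D$. In these two variables $\mu^+$ is right-continuous and $\mu^0$ is left-continuous.
- The pressure $\psi(\beta,D)=\lim|\Lambda|^{-1}\ln Z_\Lambda$ is convex. Its one-sided partial derivatives are the values of $\frac z2\langle s_is_j\rangle$ (for neighbours $i,j$) and of $-\langle n_0\rangle$ in $\mu^0$ and $\mu^+$.

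The phase boundary is $D_c(\beta)=\sup\{D:m>0\}$, and the susceptibility is $\chi=\sum_i\langle s_0s_i\rangle^0$. We call a transition *first order* if $\psi$ is not differentiable there. Our first tool, in the spirit of Lebowitz [11], ties the possible jumps together.

**Lemma 1.** *The numbers $\delta(i,j)=\langle s_is_j\rangle^+-\langle s_is_j\rangle^0$, including those with $i=j$, are either all zero or all positive.*

*Proof.* In a large box take independent configurations $s$ and $\tilde s$, with $+$ and free boundary conditions respectively. Put $t=s+\tilde s$ and $u=s-\tilde s$. The finite-volume version of $\delta(i,j)$ is $\langle t_iu_j\rangle$.

Given the moduli $\mathbf a=(|t|,|u|)$, the signs of $t$ and of $u$ form two independent Ising ferromagnets with $+$ boundary conditions. Their couplings are $\beta|t_it_j|/2$ and $\beta|u_iu_j|/2$.

Fix a finite connected set $K$ containing sites $i,j,k,l$. Let $\mathbf a^*$ be obtained from $\mathbf a$ by setting $|t|=|u|=1$ on $K$. Below, $c>0$ depends only on $K,\beta,D$.

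The map $\mathbf a\mapsto\mathbf a^*$ is at most $4^{|K|}$-to-one, and it multiplies probabilities by at least $c$. It changes only couplings touching $K$, and each keeps at least a quarter of its value. By the high-temperature expansion, every Ising magnetization is therefore multiplied by at least $c$. Given $\mathbf a^*$, GKS shows that the magnetizations at any two sites of $K$ have ratio at least $\tanh(\beta/2)^{|K|}$.

Summing over $\mathbf a$ gives $\langle t_iu_j\rangle\ge c\langle t_ku_l\rangle\ge0$, uniformly in the box. ∎

The second tool controls complex fields. Define

$$\Sigma=\{h\in\mathbb C:\operatorname{Re}h\ge|\operatorname{Im}h|\},\qquad r_\beta^2+r_\beta=1+\cosh\beta,\quad r_\beta>1 .$$

**Lemma 2.** *Consider a finite graph with degrees $d_i$, bond weights $e^{\beta s_is_j}$ and site weights $y_i^{n_i}e^{h_is_i}$. Suppose that $1\le r\le r_\beta$ and that*

$$1/y_i\le 2(1+r)\,r^{d_i-1}\quad\text{for all } i.\tag{3}$$

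*If all $h_i\in\Sigma$, then $Z\neq0$ and $\langle s_j\rangle\in\Sigma$ for every $j$.*

For $r=1$, condition (3) is the condition $D\le\ln4$ of the Lee-Yang type theorem in [3]. The complex duplicated variables below are Dunlop's [12]. To gain from the interaction we first transfer weight from the bonds to the sites, as in the loop expansion around the Bethe approximation [13].

*Proof.* Define $\beta_0\in[0,\beta]$ by $\cosh\beta_0=r^2+r-1$, and put

$$\theta=\frac{1+r}{r}\in(1,2],\quad g=\frac{r-1}{r+2},\quad a=(1+\theta)\sqrt{g\theta},\quad \xi=(1+\theta)n-1 .$$

Direct substitution gives

$$r(1-g\theta)=1+g,\quad r^2(1+g\theta^2)=(1+g)\cosh\beta_0,\quad r^2a=(1+g)\sinh\beta_0 .$$

These identities say that

$$e^{\beta_0ss'}=\frac{r^{n+n'}}{1+g}\,\big(1+a\,ss'+g\,\xi\xi'\big).\tag{4}$$

Absorb the powers of $r$ into the sites. By (3), the activity at $i$ becomes $e^{c_i}/(2\theta)$ with $c_i\ge0$.

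Write $|Z|^2$ as a sum over a copy $s$ with fields $h$ and a copy $\tilde s$ with fields $\bar h$. At each site take the reference weight $(2\theta)^{-n-\tilde n}$. The events $n+\tilde n=2,1,0$ then have weights in the ratio $1:2\theta:\theta^2$.

Let $\omega=e^{\mathrm i\pi/4}$, and define five functions of $(s,\tilde s)$ by the following table. Each equals a real amplitude times $e^{\mathrm ik\varphi}$, where $\varphi=\arg w$. We call $k$ its charge.

| Function | $k$ | Amplitude at $n+\tilde n=2$ | at $1$ | at $0$ |
|---|---|---|---|---|
| $w=\omega s+\bar\omega\tilde s$ | 1 | $\sqrt2$ | $1$ | $0$ |
| $v=\omega s\tilde\xi+\bar\omega\tilde s\xi$ | 1 | $\sqrt2\,\theta$ | $-1$ | $0$ |
| $f=\sqrt{2\theta}\,s\tilde s+\mathrm i(n-\tilde n)$ | 2 | $\sqrt{2\theta}$ | $1$ | $0$ |
| $X=\xi+\tilde\xi$ | 0 | $2\theta$ | $\theta-1$ | $-2$ |
| $Y=\xi\tilde\xi$ | 0 | $\theta^2$ | $-\theta$ | $1$ |

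We claim that *every monomial in these functions and their conjugates has nonnegative reference average.*

A monomial in $X$ and $Y$ alone is a polynomial in $\xi,\tilde\xi$ with nonnegative coefficients. The $p$-th moment of $\xi$ is proportional to $\theta^p+(-1)^p\theta\ge0$, so the claim holds in this case.

Now suppose that the monomial has a charged factor. Let $k$ be its total charge, and let $A_2$ and $A_1$ be its amplitudes at $n+\tilde n=2$ and $1$. On the first event $\varphi$ is uniform over the multiples of $\pi/2$. On the second it is uniform over the odd multiples of $\pi/4$. So the average vanishes unless $4$ divides $k$, and it is then a positive multiple of

$$A_2+2\theta(-1)^{k/4}A_1 .\tag{5}$$

In that case there are at least two charged factors. Every factor contributes at least $1$ to $A_2/|A_1|$, and every charged factor contributes at least $\sqrt2$.

- If $v$, $\bar v$ or $Y$ occurs, it contributes a further factor $\theta$. Hence $A_2\ge2\theta|A_1|$.
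- Otherwise $A_1>0$, and (5) could be negative only if $|k|\ge4$. Since $\theta\le2$, a factor of charge $\pm c$ contributes at least $(2\theta)^{c/4}$. Hence again $A_2\ge2\theta A_1$.

This proves the claim.

The product of the two copies of the bracket in (4) equals

$$1+\tfrac a2(w\bar w'+\bar ww')+\tfrac{ag}2(v\bar v'+\bar vv')+\tfrac{g(1+\theta)^2}{4}(f\bar f'+\bar ff')+\tfrac g2XX'+g^2YY' .$$

The remaining weights are the exponentials of

$$\tfrac{\beta-\beta_0}2(w\bar w'+\bar ww'),\qquad c_i\frac{X+2}{1+\theta},\qquad hs+\bar h\tilde s=h'w+h''\bar w .$$

Here $h=h'\omega+h''\bar\omega$, and $h',h''\ge0$ because $h\in\Sigma$.

All these coefficients are nonnegative. Expanding the exponentials therefore writes $|Z|^2$ as a convergent series of nonnegative terms with a positive first term. The same expansion, with $w_j$ or $\bar w_j$ inserted, gives $\operatorname{Re}\langle s_j\rangle\mp\operatorname{Im}\langle s_j\rangle\ge0$. ∎

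The third tool is a chessboard estimate [14] whose blocks are elementary triangles. Placing the triangular lattice on a torus in a way suited to reflections is a known difficulty [15]. We therefore argue directly in infinite volume. Infinite-volume estimates for the square lattice were obtained in [16].

Every triangle has one vertex on each of three sublattices, and reflections in lattice lines preserve the sublattices. We use the following terms.

- A *label* prescribes, for each sublattice, whether the spin equals $+1$ or not. Only the six nonconstant labels are allowed.
- A *pattern* $P$ is a finite set of labelled triangles. We write $|P|$ for their number and $\mu(P)$ for the probability that all of them agree with their labels.
- A side of a triangle of $P$ is *unmatched* if the triangle across it is not in $P$ or has a different label.
- $b(P)=b_1+b_2+b_3$ counts the pairs (triangle, unmatched side), split according to the three directions.

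**Lemma 3.** *Let $\mu$ be $\mu^+$ or $\mu^0$, and let $\zeta>0$. Suppose that $\mu(P)\le\zeta^{|P|}e^{\kappa b(P)}$ for some finite $\kappa$ and all $P$. Then $\mu(P)\le\zeta^{|P|}$ for all $P$.*

*Proof.* Let $\kappa\ge0$ be the least admissible constant, and put $\Psi(P)=\ln(\mu(P)/\zeta^{|P|})$.

Given a lattice line, let $P_+$ and $P_-$ be the two halves of $P$, each completed by its mirror image. No bond crosses the line. In a symmetric box, the two sides are therefore independent and mirror symmetric in law, given the spins on the line. The Cauchy-Schwarz inequality yields $\mu(P)^2\le\mu(P_+)\mu(P_-)$, and this passes to infinite volume.

Put $\Theta=\Psi-\kappa(b_2+b_3)$, so that $\Theta\le\kappa b_1$. For a line in direction 1, each of $|P|$ and $(b_2+b_3)(P)$ is the mean of its values on $P_+$ and $P_-$. Thus

$$\Theta(P)\le\tfrac12\big[\Theta(P_+)+\Theta(P_-)\big].$$

Fix $W$. Consider patterns with at most $W$ triangles in each row of direction 1, whose unmatched sides of direction 1 lie on at most $N$ lines. Let $\alpha_N$ be the supremum of $\Theta$ over them. Then $0\le\alpha_N\le2\kappa WN$.

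If $P$ has exactly $N\ge1$ such lines, reflect in a median one. All sides on that line become matched. One of $P_\pm$ then has at most $N$ such lines, and the other has at most $N-1$. So $\alpha_N\le\frac12(\alpha_N+\alpha_{N-1})$, which gives $\alpha_N=\alpha_0=0$.

Hence $\Psi\le\kappa(b_2+b_3)$ for every pattern. Averaging this bound over the three directions gives $\Psi\le\frac23\kappa b$. Minimality forces $\kappa=0$. ∎

## 3 Results and Analysis

We take the second-order regime first, then the first-order regime, and finally combine the two.

### 3.1 Second-order phase transition regime

**Theorem 1.** *On the triangular lattice, suppose that*

$$e^{\Delta/T}<2(1+r)\,r^{z-1},\qquad r=\min\{r_\beta,\,2^{1/z}\}.\tag{6}$$

*(a) All $\delta(i,j)$ vanish, so $\psi$ is differentiable. There is no latent heat and no jump in the density of vacancies.*

*(b) If (6) holds at $D=D_c(\beta)$, then $\chi\to\infty$ as $D\downarrow D_c$.*

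*Part (a) also holds on the square lattice, with $z=4$.*

For (a) we follow the plan of [3], which compares weakly positive and fully positive boundary conditions by analytic continuation. We produce the weak boundary condition by a percolation argument, related to Werner's argument for the Ising model [17].

*Proof.* Decrease $r$ slightly, so that $r>1$, $r^z<2$ and the inequality in (6) still holds. Since $r\le r_\beta<e^\beta$, we can choose $\rho$ with

$$r<\rho<\min\{e^\beta,2^{1/z}\}.$$

*Step 1: a weak boundary field selects $\mu^+$.* For a finite set $V$, let $k_i$ be the number of neighbours of $i\in V$ that lie outside $V$. Let $\nu_V^\eta$ be the free measure on $V$, reweighted by

$$\prod_{i\in V}\big(r^{n_i}e^{\eta s_i}\big)^{k_i}.\tag{7}$$

The factors of $r$ compensate for the missing bonds, so (3) holds. By Lemma 2, the function $\eta\mapsto1/(1+\nu^\eta_V(s_j))$ is holomorphic in the interior of $\Sigma$ and bounded by $1$.

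For real $\eta\ge\beta+\ln r$, the measure $\nu_V^\eta$ dominates the $+$ measure on $V$. Its limits as $V$ exhausts the lattice are Gibbs states, so $\nu_V^\eta(s_j)\to m$ for these $\eta$. Vitali's theorem now gives

$$\nu_V^\eta(s_j)\to m\qquad\text{for every }\eta>0.\tag{8}$$

*Step 2: colouring the vacancies.* Sample $s$ from $\mu^0$, and colour each occupied site by its sign. Independently, colour each vacancy $+$ with probability $q(k)$, where $k$ is the sum of its neighbouring spins. Here

$$q(k)=\tfrac12\rho^k,\qquad q(-k)=1-q(k)\qquad(0\le k\le z).$$

We have $0<q<1$, and

$$q(k+1)\ge\rho\,q(k)\qquad(-z\le k<z).\tag{9}$$

For $k\ge0$ this is an equality. For $k=-l<0$, the two sides differ by $(\rho-1)[\frac12\rho^{l-1}(\rho+1)-1]\ge0$.

The colours are increasing functions of the spins and of independent uniform variables, so they are positively associated. Their law has the lattice symmetries and is invariant under exchange of the colours. It also has finite energy, because setting one spin to $\pm1$ changes the joint weight of spins and colours by a bounded factor. By the Burton-Keane theorem [18], each colour has at most one infinite cluster.

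Zhang's argument [19] shows that the two colours cannot both percolate almost surely. Suppose that they did, and split the outer boundary of a large ball into $z$ congruent arcs. By positive association and rotation symmetry, each arc is joined to infinity outside the ball, in either prescribed colour, with probability tending to $1$. So with positive probability four consecutive arcs carry arms of alternating colours. Recolouring the ball $+$ then produces two infinite $-$ clusters, a contradiction.

By colour symmetry, the event $F$ that there is no infinite cluster of colour $-$ has positive probability.

*Step 3: on $F$ the state is $\mu^+$.* Let $W$ consist of the complement of $\Lambda_N$ and of all clusters of colour $-$ in $\Lambda_N$ that are adjacent to it. Let $V_N$ be the set of sites that are neither in $W$ nor adjacent to $W$. The event $V_N=V$ depends only on colours outside $V$. On this event every exterior neighbour of $V$ has colour $+$.

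Condition on all spins and colours outside $V$. The law in $V$ is the free measure multiplied by one factor for each exterior neighbour. That neighbour is either a $+1$ spin, which contributes its bond weights, or a vacancy, which contributes $q$.

Raise one spin $s_i$ by one unit. By (9) and $\rho<e^\beta$, these factors grow by at least $\rho^{k_i}$. The weight (7) with $e^\eta=\rho/r$ grows by at most $\rho^{k_i}$. By FKG, the conditional law dominates $\nu_V^\eta$.

By (8), any limit of these conditional laws, as $V$ exhausts the lattice, is a Gibbs state with all one-point functions at least $m$. It is dominated by $\mu^+$, so it equals $\mu^+$. Consequently

$$\mathbb E\big[n_0\mid V_N\supset\Lambda_L\big]=\langle n_0\rangle^++o(1)\qquad(L\to\infty),$$

uniformly in $N$. As first $N\to\infty$ and then $L\to\infty$, the event $V_N\supset\Lambda_L$ converges to $F$. Thus $\mathbb E[n_0\mid F]=\langle n_0\rangle^+$.

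On the other hand, conditioning $\mu^0$ on $n_0=0$ deletes the origin. By GKS, the conditional mean of $n_i$ lies between its mean in the free ball of radius $|i|-1$ about $i$ and $\langle n_i\rangle^0$. The covariance of $n_0$ and $n_i$ therefore tends to zero, and spatial averages of $n$ converge in $L^2$ to $\langle n_0\rangle^0$. Since $F$ is translation invariant, $\mathbb E[n_0\mid F]=\langle n_0\rangle^0$.

Hence $\delta(0,0)=0$, and Lemma 1 gives (a). Steps 1–3 apply to both lattices.

*Step 4: the susceptibility.* We derive a bound of Simon-Lieb type [20]. Let $m_L$ be the mean of $s_0$ in $\Lambda_L$ with $+$ boundary conditions, where $L\ge1$. Take $D>D_c$ close enough to $D_c$ that the inequality in (6) holds.

Add to $\nu_V^0$, with $V\supset\Lambda_{L+1}$, a field $2\beta t$ at the inner end of each bond leaving $\Lambda_L$. Let $G(t)$ be the resulting mean of $s_0$. Then $G(0)=0$. Also $G(1)\ge m_L$, as one sees by conditioning on the spins outside $\Lambda_L$.

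By Lemma 2, $U(x)=\operatorname{Re}\,[G(\sqrt x)^2]$ is nonnegative and harmonic in the right half-plane. Its Poisson representation shows that $U(x)/x$ is nonincreasing for $x>0$. Therefore $G(1)\le G'(0)$.

A site of $\Lambda_L$ has at most three outgoing bonds, and the Gibbs state is unique. Letting $V$ exhaust the lattice gives

$$m_L\le6\beta\sum_{|i|=L}\langle s_0s_i\rangle^0 .\tag{10}$$

This bound persists as $D\downarrow D_c$.

Now take $D<D_c$, and couple $\mu^+$ and $\mu^-$ monotonically. The two samples differ on the sphere $|i|=L+1$ with probability at most $6(L+1)\cdot2m$. If they agree there, their conditional means at the origin coincide. Otherwise these means differ by at most $2m_L$. So

$$2m\le2m_L\cdot12(L+1)\,m .$$

Since $m>0$, we get $m_L\ge1/(12(L+1))$. By continuity this also holds at $D_c$.

Summing (10) over $L$ gives $\chi(D_c)=\infty$. Monotone convergence proves (b). ∎

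### 3.2 First-order phase transition regime

**Theorem 2.** *On the triangular lattice, let $T\le5/6$. Then $D_c$ is finite, and the following hold at $D=D_c$.*

*(a) $m>0$, whereas $\langle s_0s_i\rangle^0\le Ce^{-c|i|}$ for some $c,C>0$. In particular $\mu^+$, $\mu^-$ and $\mu^0$ are distinct, and $\chi$ stays bounded as $D\downarrow D_c$.*

*(b) The bond energy and the density of vacancies are discontinuous.*

We use chessboard estimates to suppress contours, as Kotecký and Shlosman did for the Potts model [21]. We do not need short contours to be rare. We need only that long contours are rare, uniformly in $D$. This is why the argument reaches temperatures close to $T_t$.

*Proof. Step 1: the cost of a pattern.* We show that, for every $D$ and for $\mu=\mu^+$ or $\mu^0$,

$$\mu(P)\le0.54^{|P|}.\tag{11}$$

Put $\varepsilon=e^{-3\beta}<0.0274$ and $\lambda=y/\varepsilon$. Constants in $O(b)$, where $b=b(P)$, may depend on $\beta$ and $D$.

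Let $V$ be the set of sites whose six triangles all belong to $P$ and have a common label. Every other vertex of $P$ is an end of an unmatched side. So there are $O(b)$ such vertices, and $O(b)$ bonds leave $V$.

Adjacent sites of $V$ have the same label. A label carried by $N$ triangles is carried by $N/6+O(b)$ sites of $V$ on each sublattice. Conditioning outside $V$ and deleting the bonds that leave it gives

$$\mu(P)\le e^{O(b)}Z_V(P)/Z_V .$$

Here $Z_V$ is the free partition function, and $Z_V(P)$ is its restriction to configurations that agree with the labels.

We bound $Z_V$ from below in two ways. Jensen's inequality gives $Z_V\ge(1+2y)^{|V|}$. Alternatively, keep only spins in $\{0,1\}$ and use $ss'\ge s+s'-1$. This gives a factor $\lambda+\varepsilon$ for each site with six neighbours in $V$. Hence

$$Z_V\ge Q^{|P|/2}e^{-O(b)},\qquad Q=\max\{1+2\lambda\varepsilon,\ \lambda+\varepsilon\}.$$

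Next we bound the weight in $Z_V(P)$ per three sites, that is, per six triangles. If two sublattices are $+$, the remaining spins are independent, and this weight is

$$B=y^2e^{3\beta}(1+ye^{-6\beta})=\lambda^2\varepsilon(1+\lambda\varepsilon^3).$$

If one sublattice is $+$, use $ss'\le(n+n')/2$ on the bonds between the other two. The weight is then at most

$$A=y(1+ye^{-3\beta/2})^2=\lambda\varepsilon(1+\lambda\varepsilon^{3/2})^2 .$$

By Lemma 3, it remains to check that $A/Q^3$ and $B/Q^3$ are at most $0.54^6$.

For $\lambda\ge2$, both ratios are below $0.51\varepsilon$, since $Q\ge\lambda$.

For $\lambda\le2$ we use $(1+x)(1+x')\ge(1+\sqrt{xx'})^2$, together with

$$\frac{1+2\lambda\varepsilon}{1+\lambda\varepsilon^{3/2}}\ge1+\lambda\varepsilon\,\frac{2-\sqrt\varepsilon}{1+2\varepsilon^{3/2}}\ge1+1.81\,\lambda\varepsilon .$$

The bound $Q^3\ge(\lambda+\varepsilon)(1+2\lambda\varepsilon)^2$ gives

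$$\frac A{Q^3}\le\frac{\varepsilon}{(1+\varepsilon/\lambda)(1+3.62\lambda\varepsilon)}\le\frac\varepsilon{(1+1.9\varepsilon)^2}.$$

The bound $Q^3\ge(\lambda+\varepsilon)^2(1+2\lambda\varepsilon)$ gives

$$\frac B{Q^3}\le\frac{\varepsilon(1+2\varepsilon^3)}{(1+2\varepsilon/\lambda)(1+2\lambda\varepsilon)}\le\frac{\varepsilon(1+2\varepsilon^3)}{(1+2\varepsilon)^2}\le\frac\varepsilon{(1+1.9\varepsilon)^2}.$$

The last expression increases with $\varepsilon$ in our range. At $\varepsilon=0.0274$ it is below $0.02476$, whereas $0.54^6>0.02479$. This proves (11).

*Step 2: contours.* Draw the edges of the dual honeycomb lattice that separate a $+1$ spin from a spin in $\{0,-1\}$. They form disjoint self-avoiding contours. A path through $\ell$ triangles can be part of a contour in at most $12$ ways, and each way is a pattern.

Duminil-Copin and Smirnov [22] proved that the number of $\ell$-step self-avoiding walks from a vertex of the honeycomb lattice is $(\sqrt{2+\sqrt2}+o(1))^\ell$. Now

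$$0.54\sqrt{2+\sqrt2}<0.998 .$$

So a given triangle lies on a contour of length at least $\ell$ with probability at most $Ce^{-c\ell}$. From here on, $c$ and $C$ do not depend on $D$.

Almost surely, every contour is finite and every site is surrounded by finitely many contours. The sites surrounded by none form a single infinite cluster, which we call the *sea*. It consists either entirely of $+1$ spins or entirely of spins in $\{0,-1\}$. All other clusters of these two kinds are finite.

Let $S$ be the event that the sea is $+$. Let $S_R$ be the local event that a path of $+1$ spins joins $\Lambda_R$ to the complement of $\Lambda_{2R}$. These events coincide unless a contour longer than $R$ surrounds a site of $\Lambda_R$. Thus

$$|\mu(S)-\mu(S_R)|\le Ce^{-cR}.\tag{12}$$

Because (12) is uniform in $D$, the function $\mu^+(S)$ is left-continuous in $D$, and $\mu^0(S)$ is right-continuous.

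*Step 3: coexistence.* By tail triviality, $\mu^+(S)$ is $0$ or $1$. We claim that it is $1$ exactly when $m>0$.

If $m=0$, the state is invariant under spin reversal. A $+$ sea would then coexist with an infinite cluster of $-1$ spins, which Step 2 excludes.

Conversely, suppose that $\mu^+(S)=0$, so that $+1$ spins do not percolate. Explore their clusters from the boundary of a large ball. With probability tending to $1$, the origin lies in an unexplored region whose boundary spins are all at most $0$. Its conditional mean is then at most $0$, so $m=0$.

We next show that $D_c$ is finite. For large $D$, the conditional probability of a $+1$ spin is at most $ye^{6\beta}$. These spins then do not percolate, so $m=0$.

Suppose now that $m=0$ at some $D$. Then the sea contains no $+1$ spin. With probability at least $1-Ce^{-cR}-|\Lambda_{2R+1}|e^D$, it meets $\Lambda_R$ and there is no vacancy in $\Lambda_{2R+1}$. In that case a path of $-1$ spins crosses the annulus. By spin reversal, $\mu(S_R)$ obeys the same lower bound. This contradicts (12) if first $R$ and then $-D$ are taken large. So $m>0$ for very negative $D$.

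For $D<D_c$ we have $\mu^+(S)=1$. For $D>D_c$ we have $\mu^0=\mu^+$ and $\mu^0(S)=0$. One-sided continuity gives

$$\mu^+(S)=1,\qquad\mu^0(S)=0\qquad\text{at }D=D_c .$$

In particular $m>0$ at $D_c$.

*Step 4: decay and jumps.* Let $K$ be the cluster of $+1$ spins at the origin under $\mu^0$ at $D_c$. It is finite. Condition on $K$ and on the spins adjacent to it. The rest of the system sees only nonpositive fields, so every spin outside $K$ has nonpositive conditional mean. Therefore

$$\langle s_0s_i\rangle^0=2\langle \mathbf 1_{\{s_0=1\}}s_i\rangle^0\le2\mu^0(i\in K)\le Ce^{-c|i|},$$

where the last step applies the contour bound to the outer contour of $K$. Since $\chi$ decreases with $D$, this proves (a).

Finally, $\langle s_0s_i\rangle^+\ge m^2$, so $\delta(0,i)>0$ for distant $i$. Lemma 1 gives (b). ∎

### 3.3 Phase diagram and tricriticality

To turn (6) into a range of temperatures we need a bound on the phase boundary. Put $E=e^D/2$. Given its neighbours, the spin $s_0$ has mean $M(\beta\sum_{j\sim0}s_j)$, where $M(h)=\sinh h/(E+\cosh h)$. With $x=E+\cosh h$ and $E>1$,

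$$M'(h)=\frac Ex-\frac{E^2-1}{x^2}\le\frac{E^2}{4(E^2-1)} .$$

A monotone coupling of $\mu^+$ and $\mu^-$ gives $2m\le z\beta\,(\sup M')\,2m$. We obtain Dobrushin's criterion in the form

$$m=0\qquad\text{whenever}\qquad z\beta/4<1-E^{-2}.\tag{13}$$

Write (6) as $E<E_0(\beta)$. The function $E_0$ is nondecreasing and exceeds $2$. We shall use four values, each checked by substitution in $r^2+r<1+\cosh\beta$.

| $z$ | $\beta$ | Lower bound on $r$ | Strict lower bound on $E_0$ |
|---|---|---|---|
| 6 | 0.50 | 1.0419 | 2.50 |
| 6 | 0.56 | 1.0526 | 2.65 |
| 4 | 0.75 | 1.0951 | 2.75 |
| 4 | 0.86 | 1.1250 | 3.00 |

Uniqueness of the tricritical point has not been proved. We therefore call *tricritical* any positive temperature on the boundary of the set of temperatures at which a first-order transition occurs.

**Theorem 3.** *On the triangular lattice, let $T\ge7/4$. Then there is no first-order transition at any $\Delta$. If $D_c$ is finite, then $\chi\to\infty$ as $D\downarrow D_c$. Consequently tricritical temperatures exist, and all of them lie in $[5/6,\,7/4]$.*

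*Proof.* Let $\beta\le4/7$. We show that every $D$ satisfies (6) or (13). If (6) fails, then $E\ge E_0(\beta)$, and there are three cases.

- If $\beta\le0.5$, then $E>2$.
- If $0.5\le\beta\le0.56$, then $E>2.5$.
- If $0.56\le\beta\le4/7$, then $E>2.65>\sqrt7$.

In each case $\beta<\frac23(1-E^{-2})$, which is (13).

Under (13) the Gibbs state is unique, and under (6) Theorem 1(a) applies. So $\psi$ is differentiable at every $D$.

Condition (13) is open in $D$, so it cannot hold at $D_c$. Thus (6) holds there, and Theorem 1(b) applies. The last assertion follows from this and Theorem 2. ∎

The same estimates improve the continuity range of [3].

**Corollary.** *On $\mathbb Z^2$, fix $D\le\ln6$ and let $\beta_c=\inf\{\beta:m>0\}$. Then $m=0$ at $\beta_c$.*

*Proof.* We first check (6) at $\beta_c$. It is immediate if $E\le2$. If $2<E\le2.75$, then (13) gives $\beta_c\ge0.75$. If $2.75<E\le3$, it gives $\beta_c\ge0.86$. In both cases the table shows that $E<E_0(\beta_c)$.

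Theorem 1(a) now gives $\langle s_0s_i\rangle^0=\langle s_0s_i\rangle^+\ge m^2$. It is proved in [3] that on $\mathbb Z^2$, for every $D$ and every $\beta\le\beta_c$, the free two-point function tends to $0$ at infinity. Hence $m=0$. ∎

For orientation, we compare these ranges with published numerical data, which play no part in the proofs.

The bound $5/6$ is about 85% of the value of $T_t$ found in [9]. That work gives transition fields $2.977551$ at $T=0.80$ and $2.969455$ at $T=0.85$. So Theorem 2 covers the first-order line for $\Delta\gtrsim2.97$.

On the second-order side, the fitted boundary of [7], normalized by $T_c=2.395$ at $\Delta=1$, gives $T\approx1.55$ at $\Delta=2.6$. There $e^D\approx5.4$, while the right side of (6) is about $5.8$. This point is covered by Theorem 1, although it lies well outside the range $e^D\le4$.

## 4 Conclusions

We have proved that the triangular Blume-Capel ferromagnet has the two regimes observed in [7], with explicit ranges for each. For $T\le5/6$ three phases coexist at the transition, and the bond energy and vacancy density jump. For $T\ge7/4$, and more generally under (6), these quantities are continuous and the susceptibility diverges. The change of order is thus confined to the interval (2). Lemma 2 holds on every finite graph, and on the square lattice it leads to continuity of the magnetization for $\Delta/T\le\ln6$.

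Several questions remain open. We have not proved that the tricritical point is unique, or that the exponents are those of the Ising model. On the triangular lattice our second-order statement concerns the energy, the density and the susceptibility. To deduce also that $m$ vanishes at the transition, one needs the triangular analogue of the decay theorem quoted from [3]. Finally, the point $\Delta=2.95$ simulated in [7] lies outside our first-order range. Applying the method of Lemma 3 to larger blocks is a natural way to approach it.

## References

1. M. Blume, Phys. Rev. **141**, 517 (1966); H.W. Capel, Physica **32**, 966 (1966).
2. S. Friedli, Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017); J. Bricmont, J. Slawny, J. Stat. Phys. **54**, 89 (1989).
3. T.S. Gunaratnam, D. Krachun, C. Panagiotis, *Existence of a tricritical point for the Blume-Capel model on $\mathbb Z^d$*, arXiv:2210.13394.
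4. R.S. Ellis, J.L. Monroe, C.M. Newman, Commun. Math. Phys. **46**, 167 (1976).
5. Yu. Kozitsky, Yu. Holovatch, *The Lee-Yang property of the Blume-Capel model*, arXiv:2607.16958.
6. G.D. Mahan, S.M. Girvin, Phys. Rev. B **17**, 4411 (1978); A. Du, Y.Q. Yü, H.J. Liu, Physica A **320**, 387 (2003).
7. N.G. Fytas, *Wang-Landau study of the triangular Blume-Capel ferromagnet*, arXiv:1011.4780.
8. D. Mataragkas, A. Vasilopoulos, N.G. Fytas, D.-H. Kim, *Tricriticality and finite-size scaling in the triangular Blume-Capel ferromagnet*, arXiv:2411.11689.
9. D. Mataragkas, A. Vasilopoulos, N.G. Fytas, D.-H. Kim, *Transfer-matrix approach to the Blume-Capel model on the triangular lattice*, arXiv:2506.16483.
10. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); C.M. Fortuin, P.W. Kasteleyn, J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).
11. J.L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).
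12. F. Dunlop, J. Stat. Phys. **17**, 215 (1977); **21**, 561 (1979).
13. M. Chertkov, V.Y. Chernyak, Phys. Rev. E **73**, 065102 (2006).
14. J. Fröhlich, R. Israel, E.H. Lieb, B. Simon, Commun. Math. Phys. **62**, 1 (1978); J. Stat. Phys. **22**, 297 (1980).
15. M. Biskup, *Reflection positivity and phase transitions in lattice spin models*, arXiv:math-ph/0610025.
16. D. Hadas, R. Peled, *Columnar order in random packings of $2\times2$ squares on the square lattice* (2022).
17. W. Werner, *Percolation et modèle d'Ising* (Société Mathématique de France, 2009).
18. R.M. Burton, M. Keane, Commun. Math. Phys. **121**, 501 (1989).
19. G. Grimmett, *Percolation*, 2nd edn. (Springer, 1999), Section 11.3.
20. B. Simon, Commun. Math. Phys. **77**, 111 (1980); E.H. Lieb, Commun. Math. Phys. **77**, 127 (1980).
21. R. Kotecký, S.B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).
22. H. Duminil-Copin, S. Smirnov, Ann. of Math. **175**, 1653 (2012).
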